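\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Mi}{\mathscr{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\dn}{\searrow}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Geodesics in Brownian surfaces from a single crossing estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
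\maketitle

\begin{abstract}
We give a simpler proof of Bettinelli's classification of the geodesics from a uniformly chosen point of a Brownian surface, for every genus and every number of boundary components. It rests on one estimate: a geodesic heading for the base point cannot cross a subtree of the encoding object. The estimate comes from a bound on the volume of balls and a first moment computation in a Galton--Watson tree. It also determines which points are identified in the scaling limit, a result that earlier proofs take as an input. We use neither a two-point bijection nor extremal geodesics.

\paragraph{Key words and phrases:} Brownian surfaces; geodesics; cut locus; random maps; Brownian snake.

\paragraph{AMS Subject Classification:} 60D05; 60F17; 60J80; 57N05.
\end{abstract}

\section{Introduction}

A \emph{Brownian surface} is a scaling limit of uniform random quadrangulations of a fixed compact orientable surface. It is a quotient of a simpler space~$\Mi$, a finite metric graph decorated with Brownian trees. The points of~$\Mi$ carry labels, which are their distances to a base point~$\rho$, and these labels provide explicit geodesics from~$\rho$, called \emph{simple} \cite{MM06}. Le~Gall~\cite{LG10} for the sphere, and then Bettinelli~\cite{Bet16} for all surfaces, proved that there are no other geodesics from~$\rho$. One can therefore read on~$\Mi$ the number of geodesics to any point and their homotopy classes. The aim of this paper is to give a simpler proof of Bettinelli's theorem.

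The existing proofs come in two stages. The first one determines which points of~$\Mi$ are identified in the quotient. This is the main result of~\cite{LG07} for the sphere. Its extensions \cite{Bet12,Bet15,Bet16} rely on delicate estimates for the Brownian snake.

The second stage deals with geodesics, and two routes are known. Le~Gall~\cite{LG10} uses the topology of the sphere to build a minimal and a maximal geodesic to each point, and shows that they visit only leaves. Bettinelli~\cite{Bet16} encodes the quadrangulation a second time, by Miermont's two-point bijection~\cite{Mie09}, and takes a second scaling limit to prove that typical geodesics are unique. He then traps every geodesic between typical ones. This is also the route followed for stable maps in~\cite{CMR25}. The limit space is now known to be unique \cite{LG13,Mie13,BM22}, but the proofs of this use earlier results on geodesics, so we do not appeal to it.

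We replace both stages with one argument, based on the following facts.
\begin{enumerate}[($a$)]
\item A ball of radius~$\eps$ meets fewer than $\eps^{-1/2}$ disjoint subtrees on which the label varies by more than~$\eps$ (Lemma~\ref{pack}).
\item A subtree whose labels go $\eps$ below the label of its root has them go $\eta$ below it with probability $(\eps/\eta)^2$.
\end{enumerate}
Cut the range of labels into layers of thickness~$\eps$. A geodesic heading for~$\rho$ goes once through each layer. By~($a$), it crosses $O(\eps^{-3/2})$ such subtrees in all, and by~($b$) these are too few to include a macroscopic one. Of course the geodesic depends on the subtrees. We get around this by marking in advance, with a rule that does not look ahead, all the subtrees that any geodesic could cross. The argument applies equally to geodesics of length zero, which is why it also gives the identified points.

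Several ingredients are borrowed. Excluding identifications through volumes of balls is the idea of~\cite{LG07}. The uniform volume bound, and its use to keep a geodesic away from large subtrees, come from \cite[Sections~5 and~6]{LG10}, which is the closest earlier work. Our Galton--Watson tree is a discretization of the stable tree of \cite{LG18,MS21}, akin to Krikun's skeleton decomposition~\cite{Kri05}. Lemma~\ref{incr} is known \cite{LGP08,Bet15}, and Moore's theorem is used as in~\cite{LGP08}. What is new, as far as we know, is the marking argument of Section~\ref{seccross} and the way both stages are deduced from it in Section~\ref{secgeod}.

We take for granted the bijective encoding and the convergence of the encoding processes, without which the theorem cannot be stated. We also use standard properties of the Brownian snake and classical theorems of plane topology. All these are stated before they are used. No result on the identified points, the topology, the volumes or the geodesics of any Brownian surface is assumed.

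\section{Main results}

\subsection{Brownian surfaces}

Fix integers $g,p\ge0$, real numbers $\sigma^1,\dots,\sigma^p>0$ and integers $\sigma_n^i\sim\sigma^i\sqrt{2n}$. Let $\q_n$ be uniform among the rooted bipartite maps of genus~$g$ having $n$ faces of degree~$4$ and $p$ further faces, the \emph{holes}, of degrees $2\sigma_n^1,\dots,2\sigma_n^p$. Let $v_n^\bullet$ be a uniform vertex of~$\q_n$. After dividing distances by $(8n/9)^{1/4}$, every subsequence of $(\q_n,v_n^\bullet)$ has a further subsequence that converges in law, in the Gromov--Hausdorff sense, to a pointed geodesic space $(\q,D,\rho)$. We fix such a limit. The following statement is part of \cite[Theorem~1]{Bet16}, and we recover it along the way.

\begin{thm}\label{thmtop}
Almost surely, $\q$ is homeomorphic to the compact orientable surface of genus~$g$ with $p$ boundary components. It has Hausdorff dimension~$4$, and each component of its boundary~$\partial\q$ has Hausdorff dimension~$2$.
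\end{thm}

\subsection{Geodesics in Brownian surfaces}

The space~$\Mi$, the projection $\pi:\Mi\to\q$ and the simple geodesics are defined in Sections~\ref{secconv} and~\ref{secspace}. The \emph{order} of a point of~$\Mi$ is the number of branches issued from it. The \emph{backbone} $\cB\subseteq\Mi$ is the graph that remains when all dangling trees are erased; it is empty if $(g,p)=(0,0)$. Let $\NC$ be the set of points $x\in\q$ such that two geodesics from~$\rho$ to~$x$ are not homotopic with fixed endpoints. The main theorem is \cite[Theorem~3]{Bet16}.

\begin{thm}\label{thmgeod}
Almost surely, $\pi$ identifies only points of order~$1$, so that the order is well defined on~$\q$. Every geodesic from~$\rho$ is simple, and the following hold.
\begin{enumerate}[($i$)]
\item For every $x\in\q$, the number of geodesics from~$\rho$ to~$x$ is the order of~$x$ minus $\un_{\{x\in\partial\q\}}$. It is~$1$ for almost every~$x$ under the volume measure, at most~$2$ on $\partial\q$, and at most~$3$ elsewhere.
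\item We have $\pi(\cB)=\partial\q\cup\NC$.
\item The number~$H$ of points reached from~$\rho$ by three pairwise non-homotopic geodesics is finite. It is~$0$ if $g=0$ and $p\le1$, and $4g-2$ if $g\ge1$ and $p=0$. In the other cases its law is an explicit function of $g$, $p$ and~$\sigma$, with support $\{0,1,\dots,4g+p-2\}$.
\item If $p\ge1$, the set $\partial\q\cap\NC$ has exactly $4g+2p-2-H$ points.
\end{enumerate}
\end{thm}

The proof also shows that $\NC$ is empty if $g=0$ and $p\le1$, and has Hausdorff dimension~$2$ otherwise, which is \cite[Theorem~2]{Bet16}.

\subsection{Organization of the paper}

Section~\ref{secenc} lists the results that we quote. Section~\ref{secsl} constructs~$\q$ and establishes three tools, the last of which is Fact~($a$). The crossing estimate is proved in Section~\ref{seccross}. We deduce from it the identified points and the geodesics in Section~\ref{secgeod}, and complete the proofs of the theorems in Section~\ref{secrem}.

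\section{Encoding quadrangulations}\label{secenc}

\subsection{The bijection}

The bijection of \cite{BDG04,CMS09} encodes $(\q_n,v_n^\bullet)$ by a map~$\m_n$ of genus~$g$ with $p$ holes and one other face~$f^\bullet$, which is incident to every edge. The vertices of~$\m_n$ are those of~$\q_n$ other than~$v_n^\bullet$, and there are $n+o(n)$ of them. Each is labeled by its distance~$\ell_n$ to~$v_n^\bullet$ in~$\q_n$. The face~$f^\bullet$ has $N_n=2n+o(n)$ corners, which we number in contour order from the root.

The edges of~$\q_n$ join every corner of label~$1$ to~$v_n^\bullet$, and every other corner to its \emph{successor}. This is the next corner with a smaller label, and that label is smaller by exactly~$1$. Following successors from two corners $i$ and~$j$ gives
\begin{equation}\label{disc}
|\ell_n(i)-\ell_n(j)|\le d_{\q_n}(i,j)\le \ell_n(i)+\ell_n(j)-2\min_I\ell_n+2,
\end{equation}
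where $I$ is either cyclic interval with ends $i$ and~$j$.

\subsection{The Brownian snake}

We refer to~\cite{LG99}. The Brownian snake $(W_s)$ is a strong Markov process whose values are paths $W_s:[0,\zeta_s]\to\R$. The lifetime~$\zeta$ is the contour function of a real tree. The point visited at time~$s$ has label $\hW_s=W_s(\zeta_s)$, and $W_s$ lists the labels of its ancestors. The head~$\hW$ is H\"older continuous of every order below~$1/4$.

Under~$\Pb_w$, the snake starts from the path~$w$, and $\zeta$ is a Brownian motion stopped at the time~$\tau$ when it hits~$0$. If $w$ has length~$x$, then $\tau$ has density $\varphi_t(x)=x(2\pi t^3)^{-1/2}e^{-x^2/2t}$ at~$t$. The excursion measure~$\N_x$ from $x\in\R$ is normalized by $\N_x(\sup\zeta>h)=1/(2h)$. It is invariant under time reversal, and under it $\hW$ takes values below~$x$ at times arbitrarily close to~$0$. We use four more properties.
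\begin{enumerate}[(S1)]
\item Under $\Pb_w$, the excursions of~$\zeta$ above its running minimum code a Poisson forest along~$w$: trees are grafted at height~$h$ with intensity $2\,dh\,\N_{w(h)}$.
\item For $y<x$, we have $\N_x(\min\hW<y)=3/(2(x-y)^2)$.
\item We have $\N_x\big(\int_0^\tau F(W_s)\,ds\big)=\int_0^\infty \E_x[F(B|_{[0,h]})]\,dh$, where $B$ is a Brownian motion from~$x$.
\item Let $z<y<x$. Call \emph{$y$-excursions} the subtrees that start where an ancestral line first reaches the label~$y$. Under~$\N_x$, given the number of $y$-excursions that go below~$z$, these excursions, listed in contour order, are independent with law $\N_y(\,\cdot\mid\min\hW<z)$.
\end{enumerate}
Property (S4) follows from the special Markov property in the form of \cite[Appendix]{LG18}: given the rest of the snake, the $y$-excursions indexed by the exit local time form a Poisson process with intensity $dt\,\N_y$ on a bounded interval. By (S1) and (S2), the forest along a positive path~$w$ has only nonnegative labels with probability
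\begin{equation}\label{avoid}
\exp\Big(-3\int w(h)^{-2}\,dh\Big).
\end{equation}

\subsection{Convergence of the encoding}\label{secconv}

Suppose first that $(g,p)\ne(0,0)$. A \emph{dominant scheme} is a rooted map of genus~$g$ whose faces are~$f^\bullet$ and $p$ holes with disjoint simple boundaries. All its vertices have degree~$3$, except for one end of the root edge, which has degree~$1$. Give its edges lengths $\xi_e>0$ so that the $i$-th hole has perimeter~$\sigma^i$, and give its vertices labels~$l_v$, with label~$0$ at the origin of the root. Let $\Xi$ be the perimeter of~$f^\bullet$. Set $\kappa_e=3$ if $e$ borders a hole and $\kappa_e=1$ otherwise. We draw $(\s,\xi,l)$ with density proportional to
\begin{equation}\label{law}
\varphi_1(\Xi)\prod_{e}(\kappa_e\xi_e)^{-1/2}\exp\Big(-\frac{(l_{e^+}-l_{e^-})^2}{2\kappa_e\xi_e}\Big)
\end{equation}
with respect to the counting measure on dominant schemes and Lebesgue measure on the free parameters. The labels are extended along the edges by independent Brownian bridges with variance~$\kappa_e$ per unit length. This labeled metric graph is the \emph{floor}.

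The contour of~$f^\bullet$, started at the root, is a closed path of length~$\Xi$ in the floor. Let $\beta(h)$ be its point at distance~$h$ from its end, and let $w(h)$ be the label of~$\beta(h)$. Given the floor, let $W$ have law $\Pb_w(\,\cdot\mid\tau=1)$. If $(g,p)=(0,0)$, the floor is a point, $\Xi=0$, and $W$ has law $\N_0(\,\cdot\mid\tau=1)$. In both cases we set $\ell=\hW-\min\hW$.

The map~$\m_n$ decomposes likewise into a scheme, edge lengths, and a forest grafted along the floor, with contour function~$\zeta_n$. Divide time by~$N_n$, lengths and heights by~$\sqrt{2n}$, and labels by $(8n/9)^{1/4}$. Then \emph{the scheme, the edge lengths, $\zeta_n$ and~$\ell_n$ converge jointly in law to $(\s,\xi,\zeta,\ell)$}, uniformly for the two functions. This is the invariance principle of~\cite{CS04} for the sphere. In general it is a local limit computation \cite{Bet10,Bet15}, stated in \cite[Section~4.2]{Bet16}; see also \cite[Appendix~B]{BM22}, where the rooting convention differs. In~\cite{Bet16} there is one forest for each side of~$f^\bullet$, and we have concatenated them.

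We record two consequences. First, integrating the labels in~\eqref{law} along a spanning tree leaves a density at most $C\varphi_1(\Xi)\prod_e\max(1,\xi_e^{-1/2})$. Hence $\Xi$ has moments of all orders.

Second, let $\mathbf M=\Pb_w/\varphi_1(\Xi)$, or $\mathbf M=\sqrt{8\pi}\,\N_0$ for the sphere, and let $0<\eta<1$. Given the floor, the law of $(W_s)_{s\le1-\eta}$ has a density with respect to~$\mathbf M$, and
\begin{equation}\label{abscont}
\text{this density is }\ \un_{\{\tau>1-\eta\}}\,\varphi_\eta(\zeta_{1-\eta})\le\frac1\eta,
\qquad\text{while}\qquad \mathbf M(\tau>\eta)\le 2\eta^{-1/2}e^{\Xi^2/2}.
\end{equation}

\section{Scaling limit}\label{secsl}

\subsection{The limit space}\label{secspace}

A \emph{floor time} is a time at which $\zeta$ equals its running minimum~$\underline\zeta$. For $s\le t$, write $s\simeq t$ and $t\simeq s$ if
\begin{equation}\label{treerel}
\zeta_s=\zeta_t=\min_{[s,t]}\zeta,
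\end{equation}
or if $s$ and $t$ are floor times with $\beta(\zeta_s)=\beta(\zeta_t)$. Since $0\simeq1$, we view time on the circle $\T=\R/\mathbb Z$. The quotient $\Mi=\T/\!\simeq$ is the floor with real trees grafted on it, and $\Mi(s)$ denotes the class of~$s$. The backbone~$\cB$ is the floor without its pendant edge.

The order of a point of~$\Mi$ is the number of times in~$\T$ that code it, plus~$1$ if it lies on the boundary of a hole. Almost surely the local minima of~$\zeta$ are distinct, no two trees are grafted at the same point of the floor, and none is grafted at a vertex of~$\s$. So the order is at most~$3$, and it equals~$1$ at Lebesgue-almost every time.

Labels are well defined on~$\Mi$. Every arc of~$\Mi$ contains a piece of the floor or of the ancestral line of a rational time, along which they are Brownian. As $\Mi$ is locally a real tree, we have:
\begin{enumerate}
\item[(M)] Every compact connected subset of~$\Mi$ with more than one point contains an arc, and the label is monotone along no arc.
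\end{enumerate}

For $s,t\in\T$, let $d_\ell(s,t)=\ell(s)+\ell(t)-2\max_I\min_I\ell$, where $I$ ranges over the two arcs with ends $s$ and~$t$. By~\eqref{disc}, the rescaled distances between corners are tight in $C(\T^2)$, as in~\cite{LG07}. We take a subsequence along which they converge jointly with the encoding, and by Skorokhod's theorem we assume that the convergence is almost sure. The limit is a continuous pseudo-metric~$D$ with
\begin{equation}\label{bounds}
|\ell(s)-\ell(t)|\le D(s,t)\le d_\ell(s,t).
\end{equation}
The Brownian surface is $\q=\T/\{D=0\}$. It is geodesic, being a Gromov--Hausdorff limit of rescaled graphs. We write $\q(s)$ for the class of~$s$; the volume measure is the image of Lebesgue measure. The zeros of~$\ell$ code the point~$\rho$, and $D(\rho,\q(s))=\ell(s)$.

Two corners of~$\m_n$ belong to the same vertex exactly when they satisfy the discrete form of~$\simeq$. So any limit of such pairs is a pair $s\simeq t$. Conversely, the two ends of an excursion of~$\zeta$ above a level form such a limit, and any two glued points of the contour of the floor are coded by such a limit. These pairs generate~$\simeq$. Thus $s\simeq t$ implies $D(s,t)=0$, which defines $\pi:\Mi\to\q$.

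We work with two relations:
\[
s\dn t\iff D(s,t)=\ell(s)-\ell(t),\qquad\qquad s\succeq t\iff d_\ell(s,t)=\ell(s)-\ell(t).
\]
The first says that $\q(t)$ lies on some geodesic between $\q(s)$ and~$\rho$. The second says that $\ell\ge\ell(t)$ on one of the arcs between $s$ and~$t$. Equivalently, $t$ is an ancestor of~$s$ in the real tree $\T/\{d_\ell=0\}$. By~\eqref{bounds}, $s\succeq t$ implies $s\dn t$. The \emph{simple geodesic}~$\Phi_s$ is the image in~$\q$ of the ancestral line of~$s$ in this tree: $\Phi_s(r)=\q(t)$ whenever $s\succeq t$ and $\ell(t)=r$.

\subsection{Barriers}

The next lemma is a form of the usual cactus bound.

\begin{lem}\label{barrier}
Let $s\dn t$ with $\ell(t)>0$, and let $Z=\{c\,:\,s\dn c\dn t\}$.
\begin{enumerate}[($i$)]
\item If $Z$ is the disjoint union of closed sets $Z_1\ni s$ and $Z_2\ni t$, there are $c_1\in Z_1$ and $c_2\in Z_2$ such that $c_1\simeq c_2$ or $d_\ell(c_1,c_2)=0$.
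\item If two times $u,u'$ with labels less than $\ell(t)$ separate $s$ from~$t$ in~$\T$, they also separate two times $c\simeq c'$ of~$Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{bounds}, $Z=\{c: D(s,c)+D(c,t)=D(s,t)\}$. Take a geodesic of~$\q_n$ between two corners converging to $s$ and~$t$. It avoids~$v_n^\bullet$ for large~$n$, because $D(s,t)<\ell(s)+\ell(t)$. So it can be written as a sequence of corners, in which two consecutive ones either belong to the same vertex or are a corner and its successor. By uniform convergence and compactness, all these corners lie within $o(1)$ of~$Z$ in~$\T$. Some step therefore goes from near~$Z_1$ to near~$Z_2$, and a subsequential limit of these steps gives~($i$).

For~($ii$), note that $\ell\ge\ell(t)$ on~$Z$, so that $u$ and~$u'$ cut~$Z$ into two closed sets. Apply~($i$). Each arc between $c_1$ and~$c_2$ contains $u$ or~$u'$, so $d_\ell(c_1,c_2)>0$.
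\end{proof}

\subsection{One-sided minima}

A time~$s$ is a \emph{left minimum} of a function~$f$ if $f\ge f(s)$ on some interval $[s-\eta,s]$ with $\eta>0$. Right minima are defined in the same way, and a \emph{one-sided minimum} is either. A time is \emph{skeletal} if it is~$0$ or a one-sided minimum of~$\zeta$. Floor times are skeletal, and so are times whose $\simeq$-class is not a singleton. A time that is not skeletal codes a point of order~$1$.

\begin{lem}\label{incr}
Almost surely, no skeletal time is a one-sided minimum of~$\ell$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $B$ be a Brownian motion from~$0$ with variance $\kappa\in\{1,3\}$, carrying a Poisson forest as in (S1), and let $T_y$ be its hitting time of~$-y$. Let $\EE$ be the set of $y>0$ such that no tree grafted before~$T_y$ goes below~$-y$. We show that $\EE$ is empty. This is a case of Shepp's covering theorem~\cite{She72}, and here is a direct argument.

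Let $\alpha\ge1$ solve $\kappa\alpha(\alpha+1)=6$, so that $f(x)=x^{-\alpha}$ satisfies $\frac\kappa2f''=3f/x^2$. By~\eqref{avoid} and optional stopping, no tree grafted before~$T_y$ goes below $-y-\eps$ with probability $(\eps/(y+\eps))^\alpha\le\eps/y$. This event occurs for all $y\in[y'-\eps,y']$ when $y'\in\EE$. Integrating in~$y$, dividing by~$\eps$ and applying Fatou's lemma, we see that $\EE$ is locally finite in $(0,\infty)$.

Let $\theta=\Pb(\EE\ne\varnothing)$. By scaling, $\EE$ meets each of the intervals $(0,a)$ and $(a,\infty)$ with probability~$\theta$, whatever $a>0$. So it accumulates at~$0$ with probability~$\theta$. Let $Y$ be its first point in $[1,\infty)$. By the strong Markov property at~$T_Y$, the point~$Y$ exists and is an accumulation point of~$\EE$ with probability~$\theta^2$. Hence $\theta=0$.

\emph{Step 2.} The head takes values below~$\hW_0$ arbitrarily close to both ends of $[0,1]$, which settles the time~$0$. By~\eqref{abscont}, we may treat the other times under~$\mathbf M$. Let $s$ be a left minimum of~$\zeta$. There is a rational $q<s$ with $h:=\zeta_s=\min_{[q,s]}\zeta<\zeta_q$. After time~$q$, the snake explores a Poisson forest along~$W_q$, and at time~$s$ it is at height~$h$ on this path.

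The path~$W_q$ consists of finitely many pieces, coming from the sides of~$f^\bullet$ and from one branch of a tree. Inside a piece, its increments read in either direction are locally absolutely continuous with respect to those of~$B$. Almost surely, neither a junction of two pieces nor a grafting height is a one-sided minimum of~$W_q$. Moreover, each grafted tree goes below its root label arbitrarily close to both its ends. So if $h$ is a junction or a grafting height, $s$ is not a one-sided minimum of~$\ell$.

For any other~$h$, suppose that $s$ is a one-sided minimum of~$\ell$. Then, between~$h$ and some rational height~$h'$ in the same piece, $W_q$ and all the trees grafted on it stay above $W_q(h)$. Reading from~$h'$ toward~$h$, this contradicts Step~1.

Finally, a right minimum of~$\zeta$ that is not a left minimum lies inside a tree. It is handled by reversing time in that tree.
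\end{proof}

\subsection{Volume of balls}

For the sphere, the bounds of this section are due to Le~Gall \cite[Section~6]{LG10}. We derive them from Khas'minskii's argument for exponential tails.

\begin{lem}\label{vol}
For all $\delta>0$ and $k\ge1$, we have $\Pb\big(\Leb\{\ell\le\eps\}\ge\eps^{4-\delta}\big)=O(\eps^k)$ as $\eps\to0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $T$ be the first time at which $\hW\le0$, and let $A$ be the time that $\hW$ spends in $(0,\eps]$ before $T\wedge\tau$. We claim that, for every path~$w$ and every integer $j\ge0$,
\begin{equation}\label{khas}
\Pb_w(A\ge j\eps^4)\le15^{-j}.
\end{equation}
Let $x>0$. By time reversal, (S3), the Markov property and~\eqref{avoid}, $\N_x(A)$ is the expected time spent in $(0,\eps]$ by a Brownian motion from~$x$ that is killed at rate $3/y^2$ when at~$y$. The solutions of $\frac12f''=3f/y^2$ are spanned by $y^3$ and~$y^{-2}$, so its Green function is $\frac25(x\wedge y)^3(x\vee y)^{-2}\le\frac25y^3x^{-2}$. Hence
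\[
\N_x(A)\le\frac{\eps^4}{10x^2}=\frac{\eps^4}{15}\,\N_x(T<\infty).
\]
Integrate this, with $x=w(h)$, against the measure $2\,\Pb_w(\zeta\text{ hits $h$ before }T)\,dh$ on the heights of~$w$. By (S1) and the compensation formula, the left side gives $\E_w[A]$. The right side gives $\eps^4/15$ times the probability that $T$ falls within a grafted tree. Thus $\Pb_w(A\ge\eps^4)\le1/15$ for all~$w$, and \eqref{khas} follows from the strong Markov property.

\emph{Step 2.} Set $\eta=\eps^4$ and $v=\eps^{4-\delta}$, with $\eps$ so small that $v\ge4\eta$. For $u\in[\eta,1-\eta]$, let $F_u$ be the event that, during $[u,1-\eta]$, the head spends time at least $v/4$ in $(-\infty,\hW_u+\eps]$ before hitting $\hW_u-2\eps$. If $\Leb\{\ell\le\eps\}\ge v$, then $F_u$ occurs for a set of~$u$ of measure at least $v/4$, namely the first half of $\{\ell\le\eps\}\cap[\eta,1-\eta]$. Apply Fubini's theorem, \eqref{abscont}, the Markov property at time~$u$, and~\eqref{khas} with $3\eps$ in place of~$\eps$. We get
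\[
\Pb\big(\Leb\{\ell\le\eps\}\ge v\mid\text{floor}\big)\le\frac8v\,\eta^{-3/2}\,e^{\Xi^2/2}\,15^{-\lfloor\eps^{-\delta}/324\rfloor}.
\]
This is $O(\eps^k)$ when $\Xi\le\eps^{-\delta/3}$, and $\Pb(\Xi>\eps^{-\delta/3})=O(\eps^k)$ as well.
\end{proof}

\begin{lem}\label{pack}
Let $\delta>0$. Almost surely, for all small enough~$\eps$:
\begin{enumerate}[($i$)]
\item $d_\ell(s,t)\le\eps$ whenever $|s-t|\le\eps^{4+\delta}$;
\item for every~$s$, the set $\{t: D(s,t)\le\eps\}$ meets fewer than $\eps^{-3\delta}$ members of any family of closed arcs of~$\T$ with disjoint interiors and lengths at least $\eps^{4+\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Item ($i$) is the H\"older continuity of~$\ell$. For ($ii$), we first bound the volume of all balls. Let $\nu_n$ be the uniform probability on the vertices of~$\q_n$, and let $M_n(r)$ be the largest $\nu_n$-mass of a ball of rescaled radius~$r$. Given~$\q_n$, the vertex $v_n^\bullet$ has law~$\nu_n$, so it falls in a heaviest ball with probability $M_n(r)$. Therefore, for $v>0$,
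\[
v\,\Pb\big(M_n(r)\ge v\big)\le\Pb\big(\nu_n(B(v_n^\bullet,2r))\ge v\big).
\]
Every vertex of~$\m_n$ has a corner in~$f^\bullet$, so $\limsup_n\nu_n(B(v_n^\bullet,2r))\le2\Leb\{\ell\le2r\}$. In the other direction, any $j$ steps of the contour use at least $j/2$ edges of~$\m_n$. As $\m_n$ has $2g+p$ independent cycles, these edges have at least $j/2-2g-p$ endpoints. It follows that
\[
\liminf_n M_n(r)\ge M(r):=\sup_s\Leb\{t:D(s,t)<r\}.
\]
Letting $n\to\infty$, we obtain $v\,\Pb(M(r)>v)\le\Pb(\Leb\{\ell\le2r\}\ge v/2)$. By Lemma~\ref{vol} and the Borel--Cantelli lemma along dyadic radii, $M(r)=O(r^{4-\delta})$ almost surely.

Now suppose that $\{t:D(s,t)\le\eps\}$ meets $N$ of the arcs. By ($i$) and~\eqref{bounds}, each of them contains a subarc of length $\eps^{4+\delta}$ on which $D(s,\cdot)\le2\eps$. So $N\eps^{4+\delta}\le M(3\eps)=O(\eps^{4-\delta})$.
\end{proof}

\section{Crossing a subtree}\label{seccross}

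From now on, a \emph{subtree} is an interval $[a,b]\subset(0,1)$ that is the closure of a component of $\{\zeta>y\}$, for some rational $y>0$. Its ends are skeletal and $\ell(a)=\ell(b)$. Every time that is not skeletal is interior to arbitrarily short subtrees. There are countably many subtrees. By~\eqref{abscont} and excursion theory, any property that holds $\N_0$-almost everywhere holds almost surely for all of them, once their labels are shifted to start from~$0$.

\begin{prop}\label{cross}
Almost surely, the following holds for every subtree $[a,b]$. If $s\notin[a,b]$, $\ell(s)<\ell(a)$, $t\in[a,b]$ and $s\dn t$, then $\ell(t)=\min_{[a,t]}\ell$ or $\ell(t)=\min_{[t,b]}\ell$. In particular, $t$ is not skeletal.
\end{prop}

\begin{proof}
Write $L=\ell-\ell(a)$. Let $\eps\le\eta$ be powers of~$1/2$, and set $k_0=\eta/\eps$ and $K=\lceil\eps^{-1/2}\rceil$.

\paragraph{Step 1. Marking.}
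This step involves only the snake on $[a,b]$, and we argue under~$\N_0$. For $k\ge0$, a \emph{cell of generation~$k$} is a $(-k\eps)$-excursion that goes below $-(k+1)\eps$. We identify it with its closed time interval. Every time with $L<-(k+1)\eps$ lies in such a cell, and every cell of generation $k+1$ is contained in one of generation~$k$, its parent.

By (S4), the cells form a plane Galton--Watson tree. More precisely, given this tree up to generation~$k$, the cells of generation~$k$ are independent with law $\N_{-k\eps}(\,\cdot\mid\min\hW<-(k+1)\eps)$. By (S2), each of them goes below $-k\eps-\eta$ with probability $(\eps/\eta)^2$.

We mark cells of generations $k=k_0,k_0+1,\dots$ in turn. A cell whose parent is marked is marked. The other cells of generation~$k$ are the \emph{candidates}. We mark the first~$K$ and the last~$K$ candidates in contour order, or all of them if there are at most $2K$, and call these \emph{new}. The new cells of generation~$k$ are determined by the tree up to generation~$k$. So the measure of the event that, for some~$k$, a new cell of generation~$k$ goes below $-k\eps-\eta$ is at most
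\[
\sum_{k\ge k_0}\N_0\big(\min\hW<-(k+1)\eps\big)\cdot2K\cdot\frac{\eps^2}{\eta^2}
=\frac{3K}{\eta^2}\sum_{k>k_0}\frac1{k^2}\le\frac{3K\eps}{\eta^3}.
\]
For fixed~$\eta$, this is summable over dyadic~$\eps$. Every marked cell is contained in a new cell of the same or an earlier generation. Hence almost surely, for every~$\eta$ and all small enough~$\eps$,
\begin{equation}\label{shallow}
L\ge-k\eps-\eta\quad\text{on every marked cell of generation }k,\ \text{for all }k\ge k_0.
\end{equation}

\paragraph{Step 2. Geodesics do not reach unmarked cells.}
Fix $s\notin[a,b]$ with $L(s)\le-\eta$. Take $\eps$ so small that \eqref{shallow} holds, as well as Lemma~\ref{pack} with $\delta=1/6$. The label varies by more than~$\eps$ on each cell, so by that lemma a ball of radius~$\eps$ meets fewer than~$K$ cells of a given generation. Let $I_k$ be the smallest interval containing the unmarked cells of generation~$k$; it may be empty. We prove by induction on $k\ge k_0$ that
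\begin{equation}\label{claim}
s\dn t\quad\text{and}\quad -(k+1)\eps\le L(t)\le-k\eps\qquad\Longrightarrow\qquad t\notin I_k.
\end{equation}

Let $J_k\subseteq[a,b]$ be the smallest interval containing the candidates of generation~$k$. If $L(s)\le-k\eps$, set $s'=s$. Otherwise $k>k_0$, and we pick on a geodesic a time~$s'$ with $s\dn s'\dn t$ and $L(s')=-k\eps$. Then $s'\notin I_{k-1}$ by induction, and $I_{k-1}\supseteq J_k$. In both cases $s'\notin J_k$, $s'\dn t$ and $L(s')\le-k\eps$.

Suppose that $t\in I_k$. Then $J_k$ contains $K$ new cells $C_1,\dots,C_K$ before~$t$ and $K$ new cells $C_1',\dots,C_K'$ after~$t$. Choose $u_i\in C_i$ and $u_i'\in C_i'$ at which $L<-(k+1)\eps$. These two times separate $s'$ from~$t$. By Lemma~\ref{barrier}, they separate two times $c\simeq c'$ with $s'\dn c\dn t$, where $c\in(u_i,u_i')$.

Since $c\in(a,b)$, the pair $c,c'$ lies in $(a,b)$ and satisfies~\eqref{treerel}. The interval between $c$ and~$c'$ contains $u_i$ or~$u_i'$, so $\Mi(c)$ is an ancestor of $\Mi(u_i)$ or of $\Mi(u_i')$ in the subtree. As $L(c)\le-k\eps$, this ancestor does not come before the first point of label $-k\eps$ on the ancestral line. It thus belongs to the part of~$\Mi$ coded by $C_i$ or~$C_i'$. Moreover $D(s',c)=L(s')-L(c)\le\eps$. So the ball of radius~$\eps$ around~$s'$ meets $C_i$ or~$C_i'$ for each of the $K$ values of~$i$. This contradiction proves~\eqref{claim}.

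\paragraph{Step 3. Conclusion.}
Let $s$ and $t$ be as in the statement. Take $\eta\le-L(s)$, then $\eps$ as in Step~2, and $k\ge k_0$ such that $-(k+1)\eps\le L(t)\le-k\eps$. By~\eqref{claim}, one of the intervals $[a,t]$ and $[t,b]$ meets no unmarked cell of generation~$k$. By~\eqref{shallow}, we have $L\ge-k\eps-\eta\ge L(t)-\eta$ on that interval. Letting $\eta\to0$ gives the first assertion. The second follows from Lemma~\ref{incr}, since $a<t<b$.
\end{proof}

\section{Geodesics from the base point}\label{secgeod}

The arguments of this section are deterministic. Call a time~$c$ \emph{inner} if $q\succeq c$ for some~$q$ with $\ell(q)>\ell(c)$. An inner time is a one-sided minimum of~$\ell$, so it is not skeletal. If $c$ is inner and $c\succeq t$, then $t$ is inner. Since $\ell$ is constant on no interval, two distinct times with $d_\ell(c,c')=0$ are both inner.

\subsection{Geodesics to inner points}

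\begin{prop}\label{inner}
If $c$ is inner and $c\dn t$, then $c\succeq t$.
\end{prop}

\begin{proof}
This is clear if $\ell(t)=0$, so we only consider positive labels. We first prove a local statement: \emph{for each inner~$c$, there is $\eta>0$ such that the conclusion holds whenever $\ell(t)\ge\ell(c)-\eta$.}

Let $r=\ell(c)$, and let $[c^-,c^+]$ be the component of $\{\ell\ge r\}$ containing~$c$. It is a proper arc, and it is not a point because $c$ is inner. Its times of label~$r$, among them $c^-$ and~$c^+$, are one-sided minima of~$\ell$ and so are not skeletal. Choose short disjoint subtrees $[a^-,b^-]$ around~$c^-$ and $[a^+,b^+]$ around~$c^+$. The times $b^-$ and~$a^+$ are skeletal and lie in $[c^-,c^+]$, so the root labels of both subtrees exceed~$r$. Choose~$\eta$ such that $\ell$ goes below $r-\eta$ both on $[a^-,c^-]$ and on $[c^+,b^+]$.

Suppose that $c\dn t$ and $\ell(t)\ge r-\eta$, but that $c\succeq t$ fails. Starting from~$c$ in either direction, we meet a label less than~$\ell(t)$ before reaching~$t$, and also before leaving $[a^-,b^+]$. So there are $u^-\in[a^-,c^-]$ and $u^+\in[c^+,b^+]$, with labels less than $\ell(t)$, that separate $c$ from~$t$. Lemma~\ref{barrier} gives a skeletal time $z\in[u^-,u^+]$ with $c\dn z$. As $\ell(z)\le r$, it cannot lie in $[c^-,c^+]$. By symmetry, say that $z\in[a^+,b^+]$. Since $D(c,c^-)=0$, we have $c^-\dn z$. This contradicts Proposition~\ref{cross} applied with $s=c^-$, and proves the local statement.

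Now let $c\dn t$, and let $\gamma:[\ell(t),\ell(c)]\to\q$ be a geodesic from $\q(t)$ to $\q(c)$, parametrized by the label. Let $r$ be least such that $\gamma(r)=\Phi_c(r)$, and let $c_*$ be a time of label~$r$ with $c\succeq c_*$. This time is inner. If $r>\ell(t)$, the local statement at~$c_*$ shows that $\gamma$ and~$\Phi_c$ still agree just below~$r$, a contradiction. So $D(c_*,t)=0$, and the local statement gives $c_*\succeq t$.
\end{proof}

\subsection{Identified points}

\begin{prop}\label{ident}
Let $D(s,t)=0$. If $s$ is inner, then $d_\ell(s,t)=0$ and $t$ is inner. Otherwise, $s\simeq t$.
\end{prop}

\begin{proof}
The first assertion is Proposition~\ref{inner} with $\ell(s)=\ell(t)$. Suppose that $s$ is not inner, so that $\ell(s)>0$. By the first assertion, $Z=\{c:D(s,c)=0\}$ contains no inner time. Hence $d_\ell$ does not vanish at any two distinct times of~$Z$. By Lemma~\ref{barrier}~($i$), the compact set $\Mi(Z)$ is connected. The label is constant on it, so by (M) it is a single point.
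\end{proof}

\subsection{Geodesics to all points}

\begin{prop}\label{all}
The geodesics from~$\rho$ to a point~$x$ are the paths~$\Phi_s$ with $\q(s)=x$. If $x$ is coded by an inner time, they all coincide. Otherwise they are pairwise distinct.
\end{prop}

\begin{proof}
Let $G\subseteq\q$ be the image of the inner times, and let $\gamma$ be a geodesic from~$\rho$ to $x\ne\rho$. By Proposition~\ref{ident}, the points outside~$G$ have a single preimage under~$\pi$. Suppose that a nontrivial closed segment of~$\gamma$ avoids~$G$. Then $\pi$ is a continuous bijection from the compact preimage of this segment onto it. That preimage is thus an arc of~$\Mi$ along which the label is monotone, contrary to (M).

So there are $r_k\uparrow D(\rho,x)$ and inner times~$c_k$ with $\gamma(r_k)=\q(c_k)$. By Proposition~\ref{inner}, $\gamma=\Phi_{c_k}$ on $[0,r_k]$. Along a subsequence, $c_k$ converges to some~$s$ with $\q(s)=x$, and $d_\ell(c_k,s)\to0$. Therefore $\gamma=\Phi_s$.

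If $x\in G$, the times coding~$x$ are at $d_\ell$-distance zero from one another, so they give the same path. If $x\notin G$ and $s\ne t$ both code~$x$, then $d_\ell(s,t)>0$. Their ancestors for~$\succeq$ at a level slightly below $\ell(s)$ are inner times at positive $d_\ell$-distance. By Proposition~\ref{ident}, these have distinct images in~$\q$.
\end{proof}

\section{Remaining proofs}\label{secrem}

\subsection{Topology of the limit}\label{sectop}

Let $Y$ be the quotient of~$\T$ by the \emph{tree relation}~\eqref{treerel} and by the relation $d_\ell=0$. By Lemma~\ref{incr}, no time has a nontrivial class for both. By Proposition~\ref{ident} and compactness, $\q$ is homeomorphic to the quotient of~$Y$ obtained by gluing the floor times according to~$\beta$.

\begin{lem}\label{disk}
If $(g,p)=(0,0)$, then $Y$ is a sphere. Otherwise $Y$ is a closed disk, whose boundary is the image of the floor times.
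\end{lem}

\begin{proof}
We follow~\cite{LGP08}. View~$\T$ as the equator of a sphere made of two flat disks $\mathbb D^+$ and~$\mathbb D^-$. For a continuous function~$f$ on~$\T$, define $d_f$ like~$d_\ell$. The relation $d_f=0$ is closed and its classes are unlinked, so their convex hulls are disjoint.

These hulls also cover the disk. Indeed, given an interior point~$z$, choose among the closed arcs cut off by chords through~$z$ one that maximizes $\min f$, and let $y$ be this maximum. Let $J$ be the component of $\{f\ge y\}$ containing this arc, and consider the class $A=J\cap\{f=y\}$. If $z$ were outside the hull of~$A$, some arc cut off by a chord through~$z$ would avoid~$A$. Any two such arcs meet, so it would lie in $J\setminus A$, where $f>y$. This contradicts maximality.

Collapse the hulls of the classes of the tree relation in~$\mathbb D^+$, and those of $d_\ell=0$ in~$\mathbb D^-$. This defines a closed equivalence relation on the sphere, whose classes are connected and have a nonempty connected complement. By Moore's theorem~\cite{Moo25}, the quotient by such a relation is a sphere~$S$. The image of~$\T$ in~$S$ is~$Y$.

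The tree relation agrees with $d_f=0$ for $f=\zeta-\underline\zeta$, except that on the floor times it only pairs the two ends of each excursion of~$f$. So $S\setminus Y$ is the homeomorphic image of the interior of the hull of the floor times in~$\mathbb D^+$. This set is empty for the sphere. In the other cases it is open and connected, and its frontier lies in the image of the floor times, which is a Jordan curve parametrized by $\zeta\in\R/\Xi\mathbb Z$. It is thus one of the two sides of this curve. By the Schoenflies theorem, $Y$ is a closed disk bounded by the curve.
\end{proof}

For $(g,p)\ne(0,0)$, the space~$\q$ is therefore a polygon whose sides are glued like those of the face~$f^\bullet$ of~$\s$. In other words, it is the closed surface~$\Sigma$ carrying~$\s$, minus the open holes. The holes have disjoint simple boundaries, so this proves the first assertion of Theorem~\ref{thmtop}. It also shows that $\partial\q$ is the image of the boundaries of the holes.

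\subsection{Proof of Theorem~\ref{thmgeod}}

Inner times code points of order~$1$, so by Proposition~\ref{ident} only such points are identified. Proposition~\ref{all} shows that all geodesics from~$\rho$ are simple. Together with the description of~$\partial\q$ and the formula for the order in Section~\ref{secspace}, it gives~($i$). For the sphere, $\cB$, $\partial\q$ and~$\NC$ are empty and there is nothing more to prove. We now exclude this case.

Glue together the two sides of the pendant edge of~$\s$ on the boundary of~$Y$. The result is again a closed disk~$P$. It is the polygon of the face of the backbone $\cB\subset\Sigma$ that is not a hole, which we call the \emph{main face}.

\begin{lem}\label{homot}
Let $\q(s)=\q(t)$. The paths $\Phi_s$ and $\Phi_t$ are homotopic in~$\q$ if and only if $s$ and~$t$ have the same image in~$P$.
\end{lem}

\begin{proof}
The projection $\T\to P$ factors continuously through the tree $\T/\{d_\ell=0\}$. So the loop formed by $\Phi_s$ and~$\Phi_t$ is the image of a path in~$P$ between the images of $s$ and~$t$. If these coincide, the loop is contractible, because $P$ is a disk.

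Otherwise they are two distinct points of~$\partial P$ glued to the same point $a\in\cB$. We may replace the path with a simple arc through the interior of~$P$. The loop becomes a simple closed curve~$\Gamma$ that meets~$\cB$ only at~$a$, and $\cB$ has a branch at~$a$ on each side of~$\Gamma$.

Let $\Sigma'$ be $\Sigma$ with one point removed from each hole. A contractible simple closed curve in a surface bounds a disk \cite[Theorem~1.7]{Eps66}. So if $\Gamma$ is contractible, it bounds a closed disk $\Delta\subseteq\Sigma'$. The graph $\cB\cap\Delta$ has an edge, and no vertex of degree~$1$ except perhaps~$a$. It thus contains a cycle, which encloses a face of~$\cB$ in the interior of~$\Delta$. This face is not the main face, which meets~$\Gamma$, and it is not a hole, which contains a removed point. This is a contradiction.
\end{proof}

By Proposition~\ref{all} and Lemma~\ref{homot}, the number of homotopy classes of geodesics from~$\rho$ to~$x$ is the number of preimages of~$x$ in~$P$. It equals~$1$ outside $\pi(\cB)$. On the backbone it is the number of corners of the main face at that point. Its value is~$1$ inside an edge that borders a hole, $2$ inside any other edge, $2$ at a vertex on a hole, and~$3$ at any other vertex.

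Hence $\NC$ is the image of the union of the closed edges of~$\cB$ that border no hole, which gives~($ii$). Moreover, $H$ counts the vertices of~$\cB$ that are not on a hole, and $\partial\q\cap\NC$ corresponds to the remaining vertices. If $(g,p)=(0,1)$, then $\cB$ is a circle without vertices. In the other cases it is a trivalent map with $p+1$ faces. By Euler's formula, it always has $4g+2p-2$ vertices. This gives~($iv$) and the deterministic cases of~($iii$).

In the remaining cases, $H$ is a function of~$\s$. So its law is given by~\eqref{law}, under which every dominant scheme has positive probability. Each hole carries a vertex, so $H\le4g+p-2$.

To realize a value~$k$, it suffices to find a one-face map of genus~$g$, with at least one edge, having $p$ marked vertices and $k$ unmarked vertices of degree~$3$. Indeed, expanding each marked vertex of degree~$d$ into a hole of degree~$d$ and adding a pendant root edge gives a dominant scheme with $H=k$. For $k=4g+p-2$, take a trivalent tree with $p$ marked leaves if $g=0$. If $g\ge1$, take a trivalent one-face map and attach $p$ pendant edges with marked tips in the middle of edges. Contracting an edge from a marked vertex to an unmarked one lowers~$k$ by~$1$, and this can be repeated until $k=0$. This completes the proof of~($iii$).\qed

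\subsection{Hausdorff dimensions}

Almost surely, $\dim\q(A)=4\dim A$ for all $A\subseteq\T$. The upper bound on $\dim\q(A)$ is the H\"older continuity of Lemma~\ref{pack}~($i$). For the lower bound, Lemma~\ref{pack}~($ii$) covers the preimage of any ball of small radius~$\eps$ by at most $\eps^{-3\delta}$ arcs of length at most $2\eps^{4+\delta}$. Hence $(4+\delta)\dim A\le\dim\q(A)+3\delta$ for every rational $\delta>0$.

Taking $A=\T$ gives $\dim\q=4$. The floor times along one side of an edge are running minimum times of a Brownian path, and form a set of dimension~$1/2$. So the image of each edge of~$\cB$ has dimension~$2$. This applies to the components of~$\partial\q$, which completes the proof of Theorem~\ref{thmtop}. It also applies to~$\NC$, which is nonempty exactly when $\cB$ has a vertex.

\end{document}
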